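\documentclass[12pt]{amsart}
\usepackage{fullpage, amsmath, amssymb, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\Bb}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{Contact loci of hyperplane arrangements via partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

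\begin{abstract}
We give a short proof of the theorem of Budur and Tue describing the contact loci of a hyperplane multi-arrangement. We replace a jet by the sequence of partial sums of its coefficients. Its order of contact with a hyperplane is then the first time this sequence leaves the hyperplane. The components of the contact loci and their combinatorial types are read off from this, by the same argument for central and non-central arrangements.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIntro}

Consider a non-constant regular function $f$ on a smooth complex variety $X$, and an integer $m\ge 0$. In the space $\LL_m(X)$ of $m$-jets, the condition $\ord f(\gamma)=m$ defines a locally closed subset $\X_m(f)$, the {\it $m$-contact locus}. These sets give the coefficients of the naive motivic zeta function \cite{DL}. Log resolutions stratify contact loci \cite{ELM}, but the strata alone do not tell what the components are. For hyperplane arrangements, Budur and Tue \cite{BT} determined the components completely, which also solves the embedded Nash problem in this case, see \cite{Nash}. In this note we give a simpler proof of their theorem.

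From now on $X=\A^n$ and $f=h_1^{s_1}\cdots h_d^{s_d}$, where $s_i\ge 1$ and the $h_i$ are polynomials of degree one defining distinct hyperplanes $H_i$. We write $\Aa$ for the multi-arrangement in which $H_i$ has multiplicity $s_i$, and $\X_m(\Aa)$ for $\X_m(f)$. One calls $\Aa$ {\it central} if all $H_i$ contain the origin. We do not assume this.

The {\it edges} of $\Aa$ are the non-empty intersections of subfamilies of the $H_i$, the empty subfamily giving $X$. They form a poset $L(\Aa)$ under inclusion. The multiplicity of an edge $Z$ is $s(Z)=\sum_{H_i\supset Z}s_i$, and the pair $(L(\Aa),s)$ is the {\it combinatorial type} of $\Aa$. The {\it rank} of $\Aa$ is the common codimension of its minimal edges. We write $M(\Aa)$ for the complement of the hyperplanes.

Let $Z$ be an edge, and let $Y\subset Z$ be an edge or the empty set. We denote by $\Aa_Y^Z$ the multi-arrangement in $Z$ formed by the non-empty sets
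$$
H_i\cap Z\quad\text{with}\quad H_i\supset Y,\quad H_i\not\supset Z.
$$
Here $H_i\cap Z$ carries the multiplicity $s_i$, and the multiplicities of coinciding sets are added. An {\it $m$-chain} is a sequence of edges
$$
Z_0\subset Z_1\subset\dots\subset Z_m=X\quad\text{with}\quad \sum_{k=0}^m s(Z_k)=m,
$$
repetitions being allowed. We always put $Z_{-1}=\emptyset$.

An $m$-jet is an expression $\gamma=a_0+a_1t+\dots+a_mt^m$ with $a_k\in\C^n$. Besides the Taylor coordinates $(a_0,\dots,a_m)$ on $\LL_m(X)$, we use the linear coordinates $(p_0,\dots,p_m)$ given by the {\it partial sums}
$$
p_k=a_0+a_1+\dots+a_k\in X.
$$
For a non-empty affine subspace $V\subset X$, let $V^{center}$ be its translate through the origin. The following statement contains both \cite[Theorem 1.1]{BT} and its non-central version \cite[Theorem 3.1]{BT}.

\begin{theorem}\label{thmMain}
For every hyperplane multi-arrangement $\Aa$ in $X=\A^n$ and every $m\ge 0$, the following hold.

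(i) Let $S(m)=\{j\in\N^d\mid \sum_i s_ij_i=m\}$. Then $\X_m(\Aa)$ is the disjoint union of the sets
$$
\Cc_j=\{\gamma\in\LL_m(X)\mid \ord h_i(\gamma)=j_i\text{ for all }i\},\qquad j\in S(m).
$$

(ii) Each non-empty $\Cc_j$ is irreducible, and is Zariski open and closed in $\X_m(\Aa)$. It is the complement of a multi-arrangement $\Aa_j$ in the affine space
$$
X_j=\{\gamma\in\LL_m(X)\mid \ord h_i(\gamma)\ge j_i\text{ for all }i\},
$$
and $\rank\Aa_j=\rank\Aa$.

(iii) The formulas
\begin{equation}\label{eqBij}
Z_k=\bigcap_{i:\,j_i>k}H_i,\qquad j_i=\#\{k\in\{0,\dots,m\}\mid H_i\supset Z_k\}
\end{equation}
define inverse bijections between $T(m)=\{j\in S(m)\mid\Cc_j\ne\emptyset\}$ and the set of $m$-chains. For $j\in T(m)$, put $\Aa_{j,k}=\Aa_{Z_{k-1}}^{Z_k}$. In the coordinates $(p_0,\dots,p_m)$,
\begin{equation}\label{eqProd}
X_j=\prod_{k=0}^m Z_k,\qquad \Aa_j=\prod_{k=0}^m\Aa_{j,k},\qquad \Cc_j=\prod_{k=0}^m M(\Aa_{j,k}).
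\end{equation}
The same formulas hold in the Taylor coordinates if, for $k\ge1$, one replaces $Z_k$ by $Z_k^{center}$ and each hyperplane $H_i\cap Z_k$ of $\Aa_{j,k}$ by $H_i^{center}\cap Z_k^{center}$. For central $\Aa$ this replacement changes nothing, and $X_j$ is a linear space.

(iv) The edges of $\Aa_j$ are the products
$$
W_0\times\dots\times W_m\quad\text{with}\quad W_k\in L(\Aa),\quad Z_{k-1}\subset W_k\subset Z_k.
$$
Such an edge has multiplicity $\sum_k s(W_k)-m$ and dimension $\sum_k\dim W_k$. In particular, $T(m)$ and the combinatorial types of the $\Aa_j$ depend only on the combinatorial type of $\Aa$, and the dimensions of the edges of $\Aa$ give those of the edges of $\Aa_j$.
\end{theorem}

For $m=0$ the only chain is $Z_0=X$, and (\ref{eqProd}) reads $X_0=X$, $\Aa_0=\Aa$, $\Cc_0=M(\Aa)$. The chains of complete sets used in \cite[Theorem 3.1]{BT} are our $m$-chains, written as $S_k=\{H_i\mid H_i\supset Z_k\}$.

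The proof in \cite{BT} is the only earlier proof of the full statement that we know. It works in Taylor coordinates, where $a_0$ is tested against the $H_i$ but $a_1,\dots,a_m$ are tested against the $H_i^{center}$. Thus it has to handle a second arrangement, the centralization of $\Aa$. The non-empty $\Cc_j$ are found first for central arrangements, and the general case is then reduced to this one. The rank requires another reduction to the central case. Both the rank and the combinatorial invariance are deduced there from the fact that $L(\Aa)$ determines the lattice of the centralization, a theorem of Wachs and Walker \cite{WW}, see \cite[Proposition 3.2]{BT}.

Two observations remove these steps. First, all the partial sums $p_k$ are tested against the $H_i$ themselves. Hence the poset of each factor in (\ref{eqProd}) is a part of $L(\Aa)$, and there is no second lattice to compare it with. Second, the chain can be read from a single jet: $Z_k$ is the smallest edge containing $p_0,\dots,p_k$. This replaces the analysis of when $\Cc_j$ is empty. The resulting proof has no case distinctions and uses only linear algebra.

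As in \cite[Corollary 1.2 and Theorem 1.3]{BT}, one obtains:

\begin{corollary}\label{corCoh}
For a commutative ring $R$ with unit, the graded $R$-algebra $H^*(\X_m(\Aa),R)$ depends only on $m$ and the combinatorial type of $\Aa$. If $\X_m(\Aa)$ is non-empty, its last non-zero Betti number occurs in degree $\rank\Aa$.
\end{corollary}

\begin{remark}
Several ingredients are not new. Sorting jets by their orders along the $H_i$ goes back to \cite{Mus}. From \cite{BT} we keep the grouping of the conditions by the index $k$, the use of the fact that distinct elements of $S(m)$ are incomparable, and the telescoping sum for the rank. The dictionary (\ref{eqBij}) between weights and chains is familiar from Bergman fans \cite{AK}, which were applied to motivic zeta functions of central arrangements in \cite{KU}. Products of the Poincar\'e polynomials of the $\Aa_Y^Z$ along chains appear in the formula of Maglione and Voll \cite{MV} for Igusa zeta functions of affine arrangements. These zeta function formulas concern volumes rather than the contact loci as varieties. Finally, identity (\ref{eqAbel}) below is the classical generating series for partial sums. What we add is its use on jets, together with the construction of the chain from the jet.
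\end{remark}

Section \ref{secJets} expresses orders of contact through partial sums. Theorem \ref{thmMain} and Corollary \ref{corCoh} are proved in Section \ref{secProof}. Section \ref{secRes} treats restricted contact loci in the same coordinates.

\section{Jets and partial sums}\label{secJets}

We identify varieties with their sets of complex points. For a polynomial $g$ on $X$ and a jet $\gamma\in\LL_m(X)$, the value $g(\gamma)$ lies in $\C[t]/(t^{m+1})$. The order of a non-zero element of this ring is the least exponent of $t$ occurring in it, and $\ord 0=\infty$. The order of a product is the sum of the orders if this sum is at most $m$, and is $\infty$ otherwise.

\begin{lemma}\label{lemExit}
Let $h$ be a polynomial of degree one with zero set $H$, and let $\gamma$ be an $m$-jet with partial sums $p_0,\dots,p_m$. Then
\begin{equation}\label{eqAbel}
h(\gamma)=(1-t)\sum_{k=0}^m h(p_k)\,t^k\quad\text{in }\C[t]/(t^{m+1}).
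\end{equation}
In particular, $\ord h(\gamma)=\min\{k\mid p_k\notin H\}$, where $\min\emptyset=\infty$.
\end{lemma}

\begin{proof}
Both sides of (\ref{eqAbel}) have constant term $h(a_0)$. Let $\ell$ be the linear part of $h$. For $1\le k\le m$, the coefficient of $t^k$ is $\ell(a_k)$ on the left and $h(p_k)-h(p_{k-1})=\ell(a_k)$ on the right. The last claim follows since $1-t$ is a unit.
\end{proof}

\section{Components of the contact loci}\label{secProof}

We will use that every edge is the intersection of the $H_i$ containing it. The next lemma is standard.

\begin{lemma}\label{lemInterval}
The edges of $\Aa_Y^Z$ are the $W\in L(\Aa)$ with $Y\subset W\subset Z$. The multiplicity of $W$ in $\Aa_Y^Z$ is $s(W)-s(Z)$.
\end{lemma}

\begin{proof}
An edge of $\Aa_Y^Z$ is a non-empty intersection of $Z$ with some $H_i$ containing $Y$, so it is an edge of $\Aa$ between $Y$ and $Z$. Conversely, let $W$ be an edge of $\Aa$ between $Y$ and $Z$. Every $H_i$ containing $W$ contains $Y$. So the hyperplanes of $\Aa_Y^Z$ containing $W$ are the $H_i\cap Z$ with $H_i\supset W$ and $H_i\not\supset Z$. They cut out $W$ in $Z$, and their total multiplicity is $s(W)-s(Z)$.
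\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
{\it (i)} One has $\ord f(\gamma)=m$ if and only if $\sum_i s_i\ord h_i(\gamma)=m$.

\smallskip
{\it (iii)} Say that a vector $j\in\N^d$ and a chain of edges $Z_0\subset\dots\subset Z_m=X$ {\it match} if
\begin{equation}\label{eqMatch}
H_i\supset Z_k\iff j_i>k\qquad\text{for all $i$ and all $-1\le k\le m$}.
\end{equation}
Every such chain matches exactly one $j$, since it is increasing and no $H_i$ contains $X$. A matching pair satisfies both formulas in (\ref{eqBij}), so $j$ determines the chain, and $\sum_k s(Z_k)=\sum_i s_ij_i$. Thus matching is an injection from the set of $m$-chains to $S(m)$. We show that its image is $T(m)$.

Let $j\in T(m)$ and choose $\gamma\in\Cc_j$. Let $Z_k$ be the smallest edge containing $p_0,\dots,p_k$, that is, the intersection of all $H_i$ containing these points. Then (\ref{eqMatch}) holds by Lemma \ref{lemExit}, and $Z_m=X$ because all $j_i\le m$. So $j$ matches an $m$-chain.

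Conversely, let $j$ match an $m$-chain. By Lemma \ref{lemExit}, a jet lies in $X_j$ if and only if $p_k\in H_i$ whenever $j_i>k$, which means that $p_k\in Z_k$ for all $k$. It lies in $\Cc_j$ if and only if, in addition, $p_k\notin H_i$ whenever $j_i=k$. By (\ref{eqMatch}), the equality $j_i=k$ means that $H_i\supset Z_{k-1}$ and $H_i\not\supset Z_k$. This proves (\ref{eqProd}), the middle formula being the definition of $\Aa_j$. The complement of finitely many hyperplanes in a complex affine space is non-empty, so $j\in T(m)$.

To pass to Taylor coordinates, let $k\ge1$ and let $V$ be $Z_k$ or a hyperplane $H_i\supset Z_{k-1}$. If $p_{k-1}\in Z_{k-1}$, then $p_{k-1}\in V$, and so $p_k\in V$ if and only if $a_k=p_k-p_{k-1}\in V^{center}$. Applying this for $k=1,\dots,m$ in turn gives the stated replacement.

\smallskip
{\it (iv)} The edges of a product of multi-arrangements are the products of edges of the factors, and multiplicities and dimensions add. Now apply Lemma \ref{lemInterval} to each $\Aa_{j,k}$ and use $\sum_k s(Z_k)=m$. The last claim follows, since the $m$-chains and their vectors $j$ are defined in terms of $(L(\Aa),s)$.

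\smallskip
{\it (ii)} Let $j\in T(m)$. By (\ref{eqProd}), $\Cc_j=M(\Aa_j)$ is a non-empty open subset of the affine space $X_j$, hence irreducible. If $j'\in S(m)$ and $j'_i\ge j_i$ for all $i$, then $j'=j$ because all $s_i>0$. Therefore $\Cc_j=\X_m(\Aa)\cap X_j$ is closed in $\X_m(\Aa)$. It is also open, since the partition in (i) is finite.

Finally, choose a minimal edge $W$ of $\Aa$ contained in $Z_0$. By (iv), $W\times Z_0\times\dots\times Z_{m-1}$ is a minimal edge of $\Aa_j$. Its codimension in $X_j=Z_0\times\dots\times Z_m$ is $\dim Z_m-\dim W=\rank\Aa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corCoh}]
We use the Orlik--Solomon theorem in the following form, see \cite[Chapters 3 and 5]{OT}. For a complex affine arrangement $\Bb$, the graded ring $H^*(M(\Bb),\Z)$ is determined by the poset $L(\Bb)$, it is free as an abelian group, and its top non-zero degree is $\rank\Bb$. By Theorem \ref{thmMain} (ii),
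$$
H^*(\X_m(\Aa),R)\simeq\prod_{j\in T(m)}H^*(M(\Aa_j),\Z)\otimes R,
$$
and both claims follow from parts (ii) and (iv).
\end{proof}

\section{Restricted contact loci}\label{secRes}

The {\it restricted $m$-contact locus} is $\XX_m(f)=\{\gamma\in\LL_m(X)\mid f(\gamma)=t^m\}$. Since (\ref{eqAbel}) also gives leading coefficients, the decomposition of this locus found in \cite[\S 4]{BT} follows at once.

\begin{corollary}
The locus $\XX_m(f)$ is the disjoint union of the Zariski open and closed subsets
$$
\Ff_j=\{\gamma\in X_j\mid f_j(\gamma)=1\},\qquad f_j(\gamma)=\prod_{i=1}^d h_i(p_{j_i})^{s_i},\qquad j\in T(m).
$$
If $\Aa$ is central, $\Ff_j$ is the Milnor fiber of the multi-arrangement $\Aa_j$.
\end{corollary}

\begin{proof}
For $\gamma\in X_j$, (\ref{eqAbel}) gives $h_i(\gamma)\equiv h_i(p_{j_i})\,t^{j_i}$ modulo $t^{j_i+1}$, so $f(\gamma)=f_j(\gamma)\,t^m$. Hence $\Ff_j=\XX_m(f)\cap X_j=\XX_m(f)\cap\Cc_j$, and Theorem \ref{thmMain} gives the decomposition. If $\Aa$ is central, then $f_j$ is a homogeneous defining polynomial of $\Aa_j$, and its fiber over $1$ is the Milnor fiber.
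\end{proof}

\begin{remark}
Unlike $\Cc_j$, the set $\Ff_j$ can be reducible, so the irreducibility stated in \cite[Theorem 1.6]{BT} does not hold for all multiplicities. For $f=x^2$ on $\A^1$ and $m=2$, the only piece is $\{p_0=0,\ p_1^2=1\}\subset\C^3$, a union of two disjoint lines.
\end{remark}

\end{document}
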